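# Integration time needed to identify invariant manifolds with Lagrangian descriptors across a saddle-node bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how long a Lagrangian descriptor must be integrated to resolve an invariant manifold with accuracy $\delta$. Revuelta, Benito, and Borondo found numerically for LiCN that this time must be large compared with the inverse stability exponent $1/\lambda$. Their criterion fails at a saddle-node bifurcation, where $\lambda=0$. For a Hamiltonian with 2 degrees of freedom near a generic bifurcation of this kind, we prove that the necessary and sufficient time is asymptotic to $(2\pi/\lambda)\,{}_2F_1(\frac16,\frac56;1;1-\kappa\delta/\lambda^6)$ as $\lambda$ and $\delta$ tend to zero at arbitrary rates. The constant $\kappa$ does not depend on the descriptor, and integrability is not assumed. At the bifurcation the time is finite and proportional to $\delta^{-1/6}$. We also obtain the threshold for hyperbolic orbits away from the bifurcation and for the adiabatic model with 1 degree of freedom. In that model, we show that the descriptor is continuously differentiable across hyperbolic separatrices at every finite time.

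## I. INTRODUCTION

Chemical reactivity is organized by the invariant manifolds of the periodic orbits (POs) that act as bottlenecks in phase space. In the LiCN$\rightleftharpoons$LiNC isomerization, one such orbit lies on the energetic barrier. Another is born in a saddle-node bifurcation (SNB) and produces a dynamical barrier [1].

Revuelta, Benito, and Borondo [2] identified the manifolds of both orbits with Lagrangian descriptors (LDs) [3,4]. They concluded from their computations that the manifolds appear as singularities once the integration time $\tau$ is large compared with $1/\lambda$, where $\lambda$ is the stability exponent. They also noted that this criterion cannot be used at the SNB.

The rigorous results on manifold detection that we know concern hyperbolic situations. Singularities have been established for linear saddles in aligned coordinates, and for nonlinear saddles when the LD is built from normal-form velocities [5,6]. A time-free LD for 1 degree of freedom (dof) was analyzed in Ref. [7]. For other indicators, Guzzo and Lega [8] estimated the time needed by fast Lyapunov indicators near hyperbolic orbits. Wiggins [9] distinguished visibility at finite resolution from loss of differentiability for the Lagrangian betweenness, which has also been applied to LiCN [10]. We adopt that distinction here.

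The dynamics near an SNB has been studied separately. Parabolic fixed points have stable curves [11,12] and produce power-law waiting times [13]. The period of the integrable normal form is an elliptic integral [14], although the separatrices of the true map generally split [15]. We are not aware of a result that turns these facts into a criterion for LDs.

The aim of this paper is to prove such a criterion. Near the SNB, the time needed to resolve the manifold with accuracy $\delta$ is

$$
\tau_*(\lambda,\delta)=\frac{2\pi}{\lambda}\;{}_2F_1\!\left(\frac16,\frac56;1;1-\frac{\kappa\delta}{\lambda^6}\right). \tag{1}
$$

The proof has two ingredients. First, we estimate the passage time of the exact Poincaré map uniformly in $\delta$, including values far below the error of any truncated normal form. Second, we show that the condition which unfolds the SNB also prevents the signal in the LD from cancelling.

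Section II describes the system and its trajectories. Section III defines the LDs and studies their regularity. The main results are proved in Sec. IV and summarized in Sec. V. Two appendices contain the passage-time calculation.

## II. SYSTEM AND CLASSICAL TRAJECTORIES

In this section we introduce the Hamiltonians, write the Poincaré map in convenient coordinates, and describe the trajectories that pass near the bifurcating orbit.

### A. Hamiltonian models

The LiCN models of Ref. [2] are

$$
\mathcal H_2=\frac{P_R^2}{2\mu_1}+\frac{P_\vartheta^2}{2}\left(\frac1{\mu_1R^2}+\frac1{\mu_2r_{\rm eq}^2}\right)+V(R,\vartheta) \tag{2}
$$

and its adiabatic reduction

$$
\mathcal H_1=\frac{P_\psi^2}{2\mathcal I}+V_{\rm eff}(\psi;n_R), \tag{3}
$$

where $n_R$ is the excitation of the stretching mode. Unless stated otherwise, we consider any smooth Hamiltonian $H$ with 2 dof. We denote its vector field by $X$ and its flow, assumed to exist for all times, by $\phi_t$.

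### B. Poincaré map near the bifurcation

Let $\gamma_0$ be a PO with energy $E_0$ and period $T_0$. On a three-dimensional section transverse to it, let $F$ be the return map and $T$ the return time. At each energy, $F$ is an area-preserving planar map.

Suppose that its derivative at $\gamma_0$ has the double eigenvalue 1 and is not the identity. Choose a coordinate $x$, centered at $\gamma_0$, whose differential does not vanish on the eigenvector, and put $y=x\circ F-x$. Then $(x,y,E)$ are coordinates on the section, and

$$
F(x,y)=\bigl(x+y,\;y+f(x,y,E)\bigr), \tag{4}
$$

with $f=f_x=f_y=0$ at $\gamma_0$. The SNB is *generic* [16] if $f_{xx}\neq0$ and $f_E\neq0$ there. We assume this and rescale $x$ so that $f_{xx}=2$.

**Lemma 1.** *At a generic SNB, $T_x\ne0$.*

*Proof.* Let $\mathsf M=D\phi_{T_0}$, and let $e_x,e_y,e_E$ be the coordinate vectors. Differentiating $\phi_{T(z)}(z)=F(z)$ gives

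$$
\mathsf Me_x=e_x-T_xX,\qquad \mathsf Me_E=e_E+f_Ee_y-T_EX .
$$

The symplectic form $\omega$ is preserved by $\mathsf M$, and $\omega(X,\cdot)=dH$. The identity $\omega(\mathsf Me_x,\mathsf Me_E)=\omega(e_x,e_E)$ therefore reduces to $T_x=f_E\,\omega(e_x,e_y)\neq0$. ∎

The fixed points are $(a,0)$, at energies $E(a)=E_0-a^2/f_E+O(a^3)$. They are hyperbolic for $a>0$. We use $a\ge0$ as the parameter and translate the fixed point to the origin. Taylor's formula gives

$$
f=U'(x)+W,\qquad U=\frac{x^3}3+ax^2,\qquad W=xQ_2(x,a)+yQ_1(x,y,a), \tag{5}
$$

where $Q_k$ is smooth and vanishes to order $k$ at the origin. At the fixed point $\det DF=1$, so the trace is $2+f_x=2+2a+O(a^2)$. Hence

$$
\lambda T_0=\sqrt{2a}\,[1+O(a)]. \tag{6}
$$

### C. Trajectories close to the outer manifold

Put $\varepsilon=\sqrt{x+a}$, fix a small $r>0$, and consider for small $a$ the wedge

$$
\Omega=\{0<x\le r,\ |y|\le2x\varepsilon\}.
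$$

The positive constants $c,C$, and those implied by $O$ and $\asymp$, are independent of $a$ and of the orbit. In $\Omega$ we have $U\asymp x^2\varepsilon^2$, $U'\asymp x\varepsilon^2$, and $f=U'[1+O(\varepsilon)]>0$. We use three consequences.

*Counting.* Along an orbit in $\Omega$, $y$ increases. A point with $\xi<x\le2\xi$ has $|y|\le C\xi\sqrt{\xi+a}$ and raises $y$ by at least $c\xi(\xi+a)$. There are thus at most $C/\sqrt{\xi+a}$ such points. In particular, only boundedly many points lie above any fixed level of $x$. Summing over dyadic intervals, the points with $x_n\le\rho$ satisfy

$$
\sum x_n\le C\sqrt\rho,\qquad \sum x_n^2\varepsilon_n^4\le C\rho^2(\rho+a)^{3/2},\qquad \sum(x_n\varepsilon_n)^p\le C\rho^{(3p-1)/2}, \tag{7}
$$

the last for $1/3<p\le1$.

*Monotonicity.* The difference $(u,v)$ of two points of $\Omega$ evolves as

$$
(u,v)\mapsto\bigl(u+v,\ \bar f_xu+(1+\bar f_y)v\bigr), \tag{8}
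$$

where bars denote averages over the segment joining them. On that segment $|y|\le2x\sqrt{r+a}$, so $f_x=2\varepsilon^2+O(\varepsilon^4+|y|)>0$ and $|f_y|<1$. The quadrant $u,v>0$ is therefore preserved. The same holds for tangent vectors.

*Slope.* Put $\beta=-y/(x\varepsilon)$ and $\chi=x/\varepsilon^2\in(0,1]$. One step multiplies $x\varepsilon$ by $1-\beta\varepsilon(1+\chi/2)+O(\varepsilon^2)$. Since $U'=x\varepsilon^2(2-\chi)$,

$$
\beta\mapsto\beta+\varepsilon\left[\beta^2(1+\chi/2)-2+\chi\right]+O(\varepsilon^2). \tag{9}
$$

The stable curve at $a=0$ is known [11,12]. We need the following version, uniform in $a$.

**Lemma 2.** *For each $0<x_0\le r$ there is a unique $y_0$ whose orbit satisfies $1/2\le\beta_n\le2$ for all $n\geq0$. It depends continuously on $(x_0,a)$, and $x_n\le C/n^2$. These points form a differentiable curve, and every vector not tangent to it eventually enters the cone $uv>0$.*

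*Proof.* The bracket in Eq. (9) is at least $2$ for $\beta=2$, and at most $-5/8$ for $\beta=1/2$. The initial slopes whose orbits first leave $[1/2,2]$ through the top, and those that first leave through the bottom, thus form disjoint, nonempty, relatively open sets. Some orbit never leaves. It obeys $x_{n+1}\le x_n(1-\sqrt{x_n}/2)$, which gives the decay.

The difference of two such orbits cannot enter $uv>0$, because $|u|$ would then increase forever. A difference with $u=0$, $v\ne0$ enters that cone in one step. This proves uniqueness. Continuity follows because the defining inequalities are closed.

Consider now a nonzero vector whose iterates never enter the cone. By Eq. (8), $u_n$ keeps its sign and $|u_n|$ does not increase, so $v_n=u_{n+1}-u_n\to0$. The area spanned by two such vectors tends to zero, so they are parallel by area preservation. Every limit of secant directions of the curve is of this type. Hence this unique direction is the tangent. ∎

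The trajectories that reach this curve form the *outer stable manifold*. This is the branch that survives at the SNB, where the loop around the stability island shrinks to a point.

A *pixel* is a family of arcs $\Gamma_a(s)$ in the energy shells $H=E(a)$, with $\Gamma_a$ and $\partial_s\Gamma_a$ continuous in $(s,a)$. We require that $\Gamma_a(0)$ reach the curve of Lemma 2 after a time continuous in $a$, and that $\Gamma_0$ be transverse to the manifold. The pixel may lie far from the PO.

Let $z_n(s)$ be the successive intersections with the section from that time on. We call $z_n=z_n(0)=(x_n,y_n)$ the reference orbit. Put $\zeta_n=\partial_sz_n|_{s=a=0}$, and orient $s$ so that $\zeta_n$ enters the positive quadrant. Finally, define

$$
\Theta(a,J)=2\int_m^\infty\frac{dx}{\sqrt{2[U(x)-J]}},\qquad U(m)=J,\quad m>0. \tag{10}
$$

**Lemma 3.** *There is $j>0$ with the following properties.*

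*(a) At $a=0$, $x_n\sim6/n^2$ and $\zeta_n=\bigl([1+o(1)]\,jn^4/84,\ O(n^3)\bigr)$.*

*(b) Fix a sufficiently large $n_1$, and then take $s>0$ and $a$ small. For $n\ge n_1$ the orbit $z_n(s)$ stays in $\Omega$, with $z_n(s)-z_n$ in the positive quadrant, until a first index $N(s)$ at which $x>r$. Its $x$ coordinate first decreases and then increases.*

*(c) $N(s)/\Theta(a,js)\to1$ as $(s,a)\to(0,0)$ with $s>0$.*

The proof is given in Appendix A. The constant in Eq. (1) is

$$
\kappa=\frac{6j}{T_0^6}=3024\lim_{n\to\infty}\frac{|\zeta_n|}{|z_n|\,(nT_0)^6}\qquad(a=0). \tag{11}
$$

It is determined by one solution of the variational equations at the bifurcation energy. Any norm may be used, since both vectors align with the $x$ axis.

Appendix B shows that

$$
T_0\,\Theta(a,j\delta)=[1+o(1)]\,\tau_*(\lambda,\delta),\qquad
\left|\frac{\partial\Theta}{\partial\ln J}\right|\le C\min\{\Theta,a^{-1/2}\}, \tag{12}
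$$

where $\tau_*(0,\delta)$ is defined by continuity.

## III. LAGRANGIAN DESCRIPTORS

We consider the forward descriptor

$$
M^+(z,\tau)=\int_0^\tau g(\phi_tz)\,dt,\qquad g=\sum_i|h_i|^p,\qquad 0<p\le1, \tag{13}
$$

with finitely many smooth functions $h_i$. The usual choice is the velocity components [5], but the phase-space coordinates are also allowed. The full LD is the sum of $M^+$ and its backward counterpart. We treat the two halves separately. Reversing time turns each result on stable manifolds into one on unstable manifolds.

A zero of $h_i$ on a trajectory is *simple* if $\dot h_i\neq0$ there.

**Proposition 1.** *If all zeros of the $h_i(\phi_tz)$ between times $0$ and $\tau$ are simple, then $M^+$ is $C^1$ near $(z,\tau)$. It is $C^\infty$ there if, in addition, no zero occurs at either endpoint.*

*Proof.* Near a simple zero, $h_i(\phi_tz)=[t-t_*(z)]\,k(z,t)$, with $t_*$ and $k\neq0$ smooth. Its contribution on a short interval $[t_1,t_2]$ is

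$$
\int_{t_1-t_*(z)}^{t_2-t_*(z)}|t|^p\,\bigl|k\bigl(z,t+t_*(z)\bigr)\bigr|^p\,dt .
$$

The integrand and all its $z$ derivatives are continuous. The integral is thus $C^1$ in $(z,t_1,t_2)$, and $C^\infty$ when neither limit vanishes. There are finitely many zeros, and the remaining contributions are smooth. ∎

For the Hamiltonian (3), take $h_1=P_\psi/\mathcal I$ and $h_2=-V'_{\rm eff}$. Then $\dot h_1=h_2/\mathcal I$ and $\dot h_2=-V''_{\rm eff}h_1$. If the critical points of $V_{\rm eff}$ are nondegenerate, the full LD is therefore $C^1$ everywhere except possibly at the equilibria. The features seen on the separatrices are steep, but they are not singularities at any finite time.

Likewise, if the zeros along a PO are simple, $M^+$ is $C^1$ across its local stable manifold. This does not conflict with the aligned examples of Refs. [5,6], where a component vanishes identically on the manifold.

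We therefore measure what can be seen at a given resolution. For an arc $\Gamma$ crossing the manifold at $s=0$, define the *contrast* $\mathcal C$ and the *detection time* $\tau_\eta$ by

$$
\begin{gathered}
\Delta(s,\tau)=M^+(\Gamma(s),\tau)-M^+(\Gamma(0),\tau),\\
\mathcal C(\delta,\tau)=\max_{|s|\le\delta}|\Delta(s,\tau)|,\qquad
\tau_\eta=\inf\{\tau\ge0:\mathcal C(\delta,\tau)\ge\eta\}.
\end{gathered} \tag{14}
$$

## IV. RESULTS AND DISCUSSION

We first prove the threshold near the SNB. We then consider hyperbolic POs away from it, and finally the adiabatic model.

### A. Integration time across the bifurcation

Assume that the zeros of the $h_i$ along $\gamma_0$ are simple. Place the auxiliary section at a point where none of them vanishes. By Proposition 1, the LD per return, $A(z)=M^+(z,T(z))$, is smooth. By Lemma 1, the number $g_*=A_x/T_x$, evaluated at $\gamma_0$, is well defined.

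**Theorem 1.** *Under these assumptions, consider any pixel on the outer stable manifold of a generic SNB. Let $(\lambda,\delta)\to(0,0)$ in any manner, $\lambda=0$ included.*

*(i) For every $0<\nu<1$, $\mathcal C(\delta,\tau)\to0$ uniformly for $\tau\le(1-\nu)\tau_*$.*

*(ii) For every $b>0$ there is $\eta>0$ with the following property. For every $\nu>0$ and sufficiently small $(\lambda,\delta)$, one has $\mathcal C(\delta,\tau)\ge\eta$ at all times $\tau\ge(1+\nu)\tau_*$ for which $|g(\phi_\tau\Gamma_a(0))-g_*|\ge b$.*

*(iii) If $g$ is not constant on $\gamma_0$, then for every sufficiently small fixed $\eta>0$,*

$$
\tau_\eta/\tau_*(\lambda,\delta)\longrightarrow1. \tag{15}
$$

The condition in (iii) is automatic for the velocity LD of the Hamiltonian (2). Indeed, $\dot R$ vanishes somewhere on $\gamma_0$, and $g$ is not differentiable in time at a simple zero.

The threshold depends neither on $p$ nor on the functions $h_i$. Its two limits, derived in Appendix B, are

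$$
\tau_*\sim\begin{cases}
\dfrac1\lambda\ln\dfrac{432\,\lambda^6}{\kappa\delta}, & \kappa\delta\ll\lambda^6,\\[3mm]
\dfrac{2\pi\,\Gamma(2/3)}{\Gamma(5/6)^2}\,(\kappa\delta)^{-1/6}\simeq6.68\,(\kappa\delta)^{-1/6}, & \kappa\delta\gg\lambda^6,
\end{cases} \tag{16}
$$

where $\Gamma$ denotes Euler's function. In the first regime, no fixed multiple of $1/\lambda$ is sufficient. In the second, the manifold is resolved in a time much shorter than $1/\lambda$. By Eq. (6), the crossover occurs at $\delta\asymp|E-E_0|^{3/2}$.

Moreover, the second expression is an upper bound on $\tau_*$ for every $\lambda$. A single integration time thus serves for all energies close to the SNB at which the PO exists.

For the proof, write $\tilde z_n=z_n(s)$ and $\tilde z_n-z_n=(u_n,v_n)$. Let $\tilde t_n$ and $t_n$ be the corresponding crossing times, so that $t_n=[1+o(1)]nT_0$ as $n\to\infty$ and $a\to0$. For $t_n\le\tau<t_{n+1}$ and $t=\tau-t_n$,

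$$
\Delta(s,\tau)=B_n+M^+(\tilde z_n,t-\theta_n)-M^+(z_n,t), \tag{17}
$$

where

$$
\begin{aligned}
\theta_n&=\tilde t_n-t_n=\sum_{l=n_1}^{n-1}[T(\tilde z_l)-T(z_l)]+o(1),\\
B_n&=\sum_{l=n_1}^{n-1}[A(\tilde z_l)-A(z_l)]+o(1).
\end{aligned} \tag{18}
$$

Here $n_1\le n$ is fixed. The $o(1)$ terms come from the bounded time before crossing $n_1$, during which $\Delta=o(1)$ as well. By Proposition 1, the function $M^+$ in Eq. (17) is Lipschitz in both arguments.

#### 1. Contrast below the threshold

Trajectories with $s<0$ can surround the island and enter its chaotic layer. We avoid following them by bounding the whole pixel with a single orbit that has $s>0$.

By Eq. (12), we can fix $q<1$ such that $\Theta(a,j\delta/q^2)\ge(1-\nu/4)\Theta(a,j\delta)$. A superscript $+$ will refer to the orbit with $s=\delta/q^2$. Put $n_2=\lfloor(1-\nu/2)\Theta(a,j\delta)\rfloor$. Then eventually $t_{n_2}\ge(1-\nu)\tau_*$, and Lemma 3 gives $N(\delta/q^2)-n_2\to\infty$.

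Take $n_1$ large, and let $\rho$ be twice the value of $x_{n_1}$ at $a=0$. An outgoing orbit that exceeds $\rho$ leaves $\Omega$ in a bounded number of steps. Hence $x_n^+\le\rho$ for $n_1\le n\le n_2$.

By Eq. (8), the ratio $\sigma_n=v_n^+/u_n^+$ obeys

$$
\sigma_{n+1}\le\frac{\sigma_n}{1+\sigma_n}+C(\rho+a).
$$

Given $0<\sigma<1$, Lemma 3(a) lets us choose $n_1$ so that eventually $\sigma_{n_1}\le\sigma$ and $C(\rho+a)\le\sigma^2/(1+\sigma)$. Then $\sigma_n\le\sigma$ up to $n_2$.

We claim that, for all $|s|\le\delta$,

$$
|u_n|\le q\,u_n^+,\qquad |v_n|\le q\,v_n^+\qquad(n_1\le n\le n_2). \tag{19}
$$

This holds at $n_1$, where the displacement is $s[\zeta_{n_1}+o(1)]$ and both components of $\zeta_{n_1}$ are positive. For the induction step, expand about the reference orbit:

$$
u_{n+1}=u_n+v_n,\qquad v_{n+1}=f_x(z_n)u_n+[1+f_y(z_n)]v_n+Q(u_n,v_n),
$$

where $Q(u,v)=u^2[1+O(\rho+a)]+O(|uv|+v^2)$. The linear coefficients are positive and are the same for all $s$. The remainders satisfy

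$$
\begin{aligned}
|Q(u_n,v_n)|&\le q^2(u_n^+)^2[1+C(\rho+a+\sigma)],\\
Q(u_n^+,v_n^+)&\ge(u_n^+)^2[1-C(\rho+a+\sigma)].
\end{aligned}
$$

Since $q<1$, the first is at most $q$ times the second when $\rho$, $a$, and $\sigma$ are small. This proves Eq. (19).

Equation (7) now gives

$$
\sum_{n=n_1}^{n_2}(|u_n|+|v_n|)\le2\sum_{n=n_1}^{n_2}x_n^+\le C\sqrt\rho .
$$

By Eqs. (17) and (18), $|\Delta|\le C\sqrt\rho+o(1)$ for $\tau\le t_{n_2}$. Letting $n_1\to\infty$ makes $\rho\to0$ and proves (i).

#### 2. Contrast above the threshold

Fix a small $\rho<r/2$, and a large $n_1$ with $x_{n_1}<\rho/2$. Let $\tau\ge(1+\nu)\tau_*$ and $t_n\le\tau<t_{n+1}$. By Lemma 3, eventually $n>N(\delta)$.

We select the trajectory of the pixel that is just leaving at this time. Let $s$ be the smallest number in $[0,\delta]$ such that $\tilde x_l\ge\rho$ for some $n_1\le l\le n$. It exists and is positive. By continuity, the maximum of these $\tilde x_l$ equals $\rho$. By Lemma 3(b), it is attained at $l=n$.

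Put $S=\sum_{l=n_1}^{n-1}u_l$. All terms are positive, and $S\le C\sqrt\rho$ by Eq. (7). Each step changes $\tilde x$ by at most $3\rho^{3/2}$ when $a$ is small. The last $\lfloor1/(6\sqrt\rho)\rfloor$ terms therefore have $\tilde x_l\ge\rho/2$, while $x_l\le C/l^2=o(1)$. Consequently,

$$
c\sqrt\rho\le S\le C\sqrt\rho .
$$

Also, $v_l>0$ and $\sum v_l=u_n-u_{n_1}\le\rho$. Expanding Eq. (18), we obtain

$$
\theta_n=T_xS+O(\rho)+o(1),\qquad B_n=A_xS+O(\rho)+o(1).
$$

Since $|\tilde z_n-z_n|=O(\rho)$ and $g$ is Hölder continuous with exponent $p$, Eq. (17) becomes

$$
\Delta(s,\tau)=T_x\bigl[g_*-g(\phi_\tau\Gamma_a(0))\bigr]S+O\bigl(\rho^{(1+p)/2}\bigr)+o(1). \tag{20}
$$

By Lemma 1, the first term has modulus at least $cb\sqrt\rho$. It dominates for a sufficiently small $\rho$ chosen in terms of $b$, which proves (ii).

If $g$ is not constant on $\gamma_0$, then $|g-g_*|>b$ on some arc of $\gamma_0$, for some $b>0$. The reference trajectory passes near this arc once per period. Hence eventually $(1-\nu)\tau_*\le\tau_\eta\le(1+\nu)\tau_*+2T_0$, which proves (iii). ∎

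The lower bound uses a trajectory that is still near the PO. It is thus unaffected by later returns or heteroclinic intersections.

### B. Hyperbolic orbits away from the bifurcation

For a fixed hyperbolic PO, such as the one on the energetic barrier, the error in the threshold is bounded. The logarithmic scale is the expected one [8,9]. What requires proof is that the LD in the physical coordinates cannot miss the separation of trajectories.

**Theorem 2.** *Consider the velocity LD of the Hamiltonian (2) with analytic $V$. Let $\gamma$ be a hyperbolic PO with exponent $\lambda>0$. Assume that the four components have only simple zeros on $\gamma$, and that $\dot P_R$ has a zero at which the other three do not vanish. Let $\Gamma$ be a $C^1$ arc in the energy shell, transverse to the stable manifold. For every sufficiently small $\eta>0$,*

$$
\tau_\eta=\lambda^{-1}\ln(1/\delta)+O(1)\qquad(\delta\to0). \tag{21}
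$$

*Proof.* A $C^2$ planar diffeomorphism is $C^1$ conjugate to its linear part near a saddle [17]. In such coordinates the unstable component of the arc is $c_0s+o(s)$, with $c_0\ne0$. The displacement and the time lag at crossing $n$ are then $O(|s|e^{\lambda t_n})$. Hence

$$
|\phi_t\Gamma(s)-\phi_t\Gamma(0)|\le C|s|e^{\lambda t} \tag{22}
$$

as long as the right side is small. This gives $|\Delta|\le C(\delta e^{\lambda\tau})^p$ in that range, and the lower bound in Eq. (21).

For the upper bound, put $s_n=\sigma e^{-\lambda t_n}$ with a small fixed $\sigma>0$. We show that $\liminf_n\sup_{\tau\le t_n}|\Delta(s_n,\tau)|>0$. The bound then follows by taking the first $n$ with $s_n\le\delta$.

Suppose that the supremum tends to zero along a subsequence. Passing to a further subsequence, $\phi_{t_n}\Gamma(s_n)$ converges to a point $w$. We have $w\notin\gamma$, because the unstable component stays bounded away from zero. By Eq. (22), $|\phi_tw-\gamma(t)|\le Ce^{\lambda t}$ for $t\le0$. The limit of $\Delta(s_n,t_n)-\Delta(s_n,t_n+t)$ shows that $g$ has the same integral over $[t,0]$ on both trajectories. Thus

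$$
g(\phi_tw)=g(\gamma(t))\qquad(t\le0). \tag{23}
$$

Consider a time far in the past at which only $\dot P_R$ vanishes on $\gamma$. Near it, the two sides of Eq. (23) have the forms $|t-t_i^*|^pk_i(t)+\ell_i(t)$, $i=1,2$, with $k_i>0$ and $\ell_i$ analytic. Their nonsmooth points must coincide, so $t_1^*=t_2^*$. Then $|t-t_1^*|^p(k_1-k_2)$ is analytic, which forces $k_1=k_2$.

Since the trajectories are close, the signs of $\dot P_R$ agree too. By analyticity, $\dot P_R$ is the same on both for all $t\le0$. Their difference vanishes as $t\to-\infty$, so integration shows that $P_R$ and $R$ also agree.

We can now remove the two radial terms from Eq. (23). The function $\dot P_\vartheta$ has a zero on $\gamma$. At this zero $P_\vartheta\ne0$, since otherwise $\dot\vartheta$ would have a double zero. The same argument shows that $P_\vartheta$, and then $\vartheta$, agree. Hence $w\in\gamma$, a contradiction. ∎

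### C. Adiabatic model with 1 degree of freedom

In the model (3) the PO becomes an equilibrium, where the velocity vanishes, so Theorem 1 does not apply. We treat $n_R$ as a real parameter and assume a generic fold. That is, at the bifurcation point,

$$
V_{\rm eff}'=V_{\rm eff}''=0,\qquad V_{\rm eff}'''\ne0,\qquad \partial_{n_R}V_{\rm eff}'\ne0 .
$$

Pixels are now arcs in the phase plane at fixed $n_R$.

**Theorem 3.** *For the velocity LD of the Hamiltonian (3) with $1/3<p\le1$, the three conclusions of Theorem 1 hold, with no condition on $g$ in (ii) or (iii). Moreover,*

$$
\kappa=\frac{3\,(V_{\rm eff}''')^2}{2\,\mathcal I^3}\,\left|\frac{d}{ds}\mathcal H_1(\Gamma_0(s))\right|_{s=0}. \tag{24}
$$

*Proof.* Let $F$ be the time-one map, with $n_R$ in place of $E$ and $x$ the displacement in $\psi$. Then

$$
f=-\frac1{\mathcal I}\int_0^2(1-|t-1|)\,V'_{\rm eff}(\psi(t))\,dt .
$$

Before rescaling, $f_{xx}=-V'''_{\rm eff}/\mathcal I$ and $f_{n_R}=-\partial_{n_R}V'_{\rm eff}/\mathcal I$. Lemmas 2 and 3 and Eq. (19) therefore apply with $T_0=1$.

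We have $F(z)-z=\bigl(\int_0^1D\phi_t\,dt\bigr)X(z)$, and this matrix is invertible near the equilibrium. Also, $|X(\phi_tz)|\asymp|X(z)|$ for $0\le t\le1$. Hence $A(z)\asymp(|y|+|f|)^p$.

Below the threshold, Eq. (19) gives $A(z_n(s))\le C(x_n^+\varepsilon_n^+)^p$ throughout the pixel. By Eq. (7), the contrast is at most $C\rho^{(3p-1)/2}+o(1)$, which proves (i).

Above the threshold, the trajectory selected in Sec. IV A 2 accumulates at least $c\rho^{2p}$ in its last complete step. The reference trajectory accumulates at most $Cx_{n_1}^{(3p-1)/2}$ after step $n_1$. Fixing $\rho$ and taking $n_1$ large proves (ii), and (iii) follows.

Finally, at $a=0$ and in the rescaled variable,

$$
\mathcal H_1=\text{const}-\frac{4\mathcal I^3}{(V'''_{\rm eff})^2}\left[\frac{x^3}3-\frac{\dot x^2}2+O(x^4)\right],\qquad \dot x=y+O(x^2+y^2).
$$

The differential of the bracket on $\zeta_n$ tends to $j$, by Eq. (A4). Since $d\mathcal H_1(\zeta_n)$ is conserved and $\kappa=6j$, we obtain Eq. (24). ∎

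The range of $p$ includes the value $0.4$ used in Ref. [2]. To leading order, the dynamical barrier has height $2\mathcal I^3\lambda^6/[3(V'''_{\rm eff})^2]$. The variable $\kappa\delta/\lambda^6$ is thus the energy half-width of the pixel divided by the barrier height.

## V. SUMMARY AND OUTLOOK

We have replaced the criterion $\tau\gg1/\lambda$ of Ref. [2] by a threshold that is asymptotically necessary and sufficient and remains valid at the SNB. It passes from a logarithmic law to the power law $\delta^{-1/6}$, with explicit constants. It holds for the exact dynamics with 2 dof, and for the adiabatic model when $p>1/3$. Under our hypotheses, the manifolds are revealed by a contrast on a shrinking scale, while the finite-time LD remains differentiable across the local manifold.

The threshold (1) is asymptotic, and we have not estimated the rate of convergence. Applying it to the *ab initio* LiCN surface requires a numerical check of the nondegeneracy conditions and an evaluation of Eq. (11), neither of which is carried out here. We have also not treated the imprint observed in Ref. [2] before the bifurcation, where the PO does not yet exist.

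## APPENDIX A: PASSAGE TIME FOR THE POINCARÉ MAP

In this appendix we prove Lemma 3. Tildes refer to the orbit $z_n(s)$.

### 1. Shape of the orbit

For large $n_1$ and small $(s,a)$, we have $u_{n_1},v_{n_1}>0$, $\tilde y_{n_1}<0$, and $\tilde z_{n_1}\in\Omega$. While the orbit is in $\Omega$, Eq. (8) keeps $u$ and $v$ positive. Thus $\tilde x>x>0$ and $\tilde y>y\ge-2\tilde x\tilde\varepsilon$.

The bracket in Eq. (9) is at least $1/4$ for $-2\le\beta\le-3/2$, and $\beta$ changes by $O(\varepsilon)$ per step. Hence $\tilde\beta\ge-2$ is also preserved, and the orbit can leave $\Omega$ only through $x>r$.

Since $\tilde x_n\ge u_{n_1}$, the increments of $\tilde y$ are bounded below. The orbit therefore turns and leaves, which proves (b).

Let $k$ be the first index after $n_1$ with $\tilde y_k\ge0$, and put $m=\tilde x_k$ and $\varepsilon_m=\sqrt{m+a}$. Then $m$ is the minimum of $\tilde x$, and $\tilde y_k\le f(\tilde z_{k-1})\le CU'(m)$. By continuity, $k\to\infty$ and $m\to0$ as $(s,a)\to(0,0)$.

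### 2. Number of steps in terms of the turning point

We omit the tildes in this subsection. Equations (4) and (5) give

$$
y_{n+1}^2-y_n^2=2[1+O(\varepsilon_n)]\,[U(x_{n+1})-U(x_n)]+f(z_n)^2 .
$$

Sum between $n$ and $k$. The increments of $U$ have one sign, and the sum of the last terms is at most $CU'(x_n)|y_n-y_k|$. With $Y(x)=\sqrt{2[U(x)-U(m)]}$, we obtain

$$
y_n^2=Y(x_n)^2[1+O(\varepsilon_n)]+O\bigl(U'(x_n)[\,|y_n|+U'(x_n)]\bigr),
$$

and therefore

$$
|y_n|=Y(x_n)+O(x_n\varepsilon_n^2). \tag{A1}
$$

Take a small $\alpha$, and then $\rho\ll\alpha^2$. We compare the number of steps with $\int dx/Y$ in three regions.

- For $m\le x\le(1+\alpha)m$, Eq. (A1) gives $|y|\le Cm\varepsilon_m(\sqrt\alpha+\varepsilon_m)$. Each step raises $y$ by at least $cm\varepsilon_m^2$, so there are $O(1+\sqrt\alpha/\varepsilon_m)$ steps. The integral obeys the same bound, since $Y^2\ge2U'(m)(x-m)$.
- For $(1+\alpha)m\le x\le\rho$, the monotonicity of $U/x^2$ gives $Y\ge c\sqrt\alpha\,x\varepsilon$. The relative change of $Y$ in one step is $O(\varepsilon/\alpha)$. By Eq. (A1), each step contributes $1+O(\varepsilon/\alpha)$ to the integral.
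- For $x\ge\rho$, the number of steps and the integral are bounded for fixed $\rho$.

Moreover, $\Theta(a,U(m))\ge2\int_m^{2m}dx/Y\ge c/\varepsilon_m\to\infty$. Letting first $(s,a)$, then $\rho$, and then $\alpha$ tend to zero, we find

$$
N=[1+o(1)]\,\Theta(a,U(m)). \tag{A2}
$$

### 3. Turning point in terms of the displacement

The function $K=U(x)-y^2/2$ is not conserved. Its change in one step is

$$
D=K\circ F-K=\varepsilon^2y^2+y^3/3-yW-f^2/2 .
$$

This can be much larger than $s$, so we study the difference between the two orbits,

$$
J_n=K(\tilde z_n)-K(z_n)=U(\tilde x_n)-U(x_n)-\tfrac12v_n(y_n+\tilde y_n).
$$

Let $n_1\le n<k$, so that $y,\tilde y<0$. Convexity of $U$ and $|y|\ge x\varepsilon/2$ give

$$
J\ge u\,\tilde x\tilde\varepsilon^2/3+v\,x\varepsilon/4 .
$$

Also, $\tilde x\tilde\varepsilon\le x\varepsilon+\frac32u\tilde\varepsilon$ and $v\le|y|\le2\tilde x\tilde\varepsilon$. It follows that

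$$
J\ge c\,(u\,\tilde x\tilde\varepsilon^2+v\,\tilde x\tilde\varepsilon).
$$

On the segment joining the two points, Eq. (5) gives $f=O(\tilde x\tilde\varepsilon^2)$, $W=O(\tilde x\tilde\varepsilon^3)$, $W_x=O(\tilde\varepsilon^3)$, and $f_x,f_y=O(\tilde\varepsilon^2)$. Therefore

$$
\begin{aligned}
D_x&=y^2-yW_x-ff_x=O(\tilde x\tilde\varepsilon^4),\\
D_y&=2\varepsilon^2y+y^2-W-(y+f)f_y=O(\tilde x\tilde\varepsilon^3).
\end{aligned}
$$

Combining these bounds yields the relative estimate

$$
J_{n+1}=J_n\,[1+O(\tilde x_n+a)]. \tag{A3}
$$

The same bounds apply to the linearized motion at $a=0$. For $\zeta_n=(\hat u_n,\hat v_n)$, they show that $j_n=dK(\zeta_n)$ satisfies $j_{n+1}=j_n[1+O(x_n)]$. Since $\sum x_n<\infty$,

$$
j_n=x_n^2\hat u_n-y_n\hat v_n\longrightarrow j\in(0,\infty). \tag{A4}
$$

This defines $j$.

On the reference orbit, $K\to0$ and $D=O(x^2\varepsilon^4)$. Equation (7) gives

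$$
K(z_n)=O(x_n^2\varepsilon_n^3). \tag{A5}
$$

Together with $x_k\le m$ and $\tilde y_k\le CU'(m)$, this shows that $J_k=U(m)[1+O(\varepsilon_m)]$.

By Eqs. (7) and (A3), $\ln(J_k/J_{n_1})=O(\sqrt{\tilde x_{n_1}}+aN)$. For fixed $n_1$, we have $J_{n_1}/s\to j_{n_1}$. Since $n_1$ can be arbitrarily large,

$$
\ln\frac{U(m)}{js}=o(1)+O(aN).
$$

By Eq. (12), the first error changes $\Theta$ by a factor $1+o(1)$. The second changes it by $O(\sqrt a\,N)=o(N)$. Equation (A2) then proves (c).

### 4. Growth at the bifurcation

For $a=0$, Eq. (A5) gives $y_n^2\sim2x_n^3/3$. The increments of $x_n^{-1/2}$ thus tend to $1/\sqrt6$, so $x_n\sim6/n^2$ and $y_n\sim-12/n^3$.

Both terms in Eq. (A4) are eventually positive. Hence $\hat u_n=O(n^4)$, $\hat v_n=O(n^3)$, and

$$
(n+1)^3\hat u_{n+1}-n^3\hat u_n=n^3\left(\hat v_n+\frac{3\hat u_n}n\right)+O(n^5)=\left[\frac j{12}+o(1)\right]n^6 .
$$

Summation gives $\hat u_n\sim jn^4/84$, which proves (a). ∎

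## APPENDIX B: CLOSED FORM OF THE THRESHOLD

Equation (10) is a classical period integral of the cubic oscillator (see, e.g., Ref. [14]). We evaluate it to fix the constants. Here $\Gamma$ and $\mathrm B$ are Euler's functions. For $a>0$ and $0<\sigma<1/6$, exchanging the integrations and substituting $x=3at$ gives

$$
\begin{aligned}
\int_0^\infty J^{\sigma-1}\Theta\,dJ
&=\sqrt{2/a}\;(9a^3)^\sigma\,\mathrm B(\sigma,\tfrac12)\,\mathrm B(2\sigma,\tfrac12-3\sigma)\\
&=\frac{(4a^3/3)^\sigma}{2\pi\sqrt{2a}}\,\Gamma(\sigma)^2\,\Gamma(\tfrac16-\sigma)\,\Gamma(\tfrac56-\sigma).
\end{aligned}
$$

The second line uses the duplication and triplication formulas. Mellin inversion and Barnes' integral [18, Eq. 15.6.7] yield

$$
\Theta(a,J)=\frac1{\sqrt{2a}}\,\Phi\!\left(\frac{6J}{(2a)^3}\right),\qquad
\Phi(w)=2\pi\,{}_2F_1(\tfrac16,\tfrac56;1;1-w). \tag{B1}
$$

The connection formulas [18, Sec. 15.8] give

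$$
\begin{aligned}
&\Phi=\ln(432/w)+o(1), && w\Phi'\to-1 && (w\to0),\\
&\Phi\sim2\pi\,\Gamma(\tfrac23)\,\Gamma(\tfrac56)^{-2}\,w^{-1/6}, && w\Phi'/\Phi\to-\tfrac16 && (w\to\infty).
\end{aligned}
$$

These prove Eq. (16). Since $\Phi>0$, they also give $|w\Phi'|\le C\min\{1,\Phi\}$. Together with Eq. (6), this proves Eq. (12) for $a>0$.

Finally, write

$$
\Theta=\sqrt2\int_J^\infty\frac{dU}{U'(x)\sqrt{U-J}} .
$$

At fixed $U$, $\partial_aU'=2ax/(x+2a)\ge0$, so $\Theta$ decreases with $a$. Monotone convergence extends Eq. (12) to $a=0$, and shows that $\tau_*(\lambda,\delta)\le\tau_*(0,\delta)$.
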